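# A short proof of Feng's hydrodynamic limit theorem for action-minimizing particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng proved that the value functions of $N$ weakly interacting particles in a rapidly oscillating periodic medium converge to the unique viscosity solution of a Hamilton–Jacobi equation on Wasserstein space. We give a short proof of the whole theorem. Convergence is obtained by following one randomly chosen particle. Uniqueness is reduced to doubling of variables in Hilbert space by moving the centre of a test function to a midpoint.

## 1. Introduction

### Known results

Feng's theorem [F, Theorem 1.6] concerns $N$ particles in a medium of period $\varepsilon_N\to0$. It says that an effective Hamilton–Jacobi equation on $\mathcal P_2(\mathbb R^d)$ has a unique solution, that this solution is a value function $R_\alpha h$, and that it is the limit of the $N$-particle value functions.

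To my knowledge, Feng's is the only existing proof. It uses:

- calculus in Alexandrov spaces and projection of viscosity solutions along submetries;
- half-relaxed limits on varying metric spaces, with a passage through $p$-Wasserstein distances;
- a sup–inf formula for the effective Hamiltonian;
- a chain of extension lemmas linking several pairs of operators.

A central obstacle is that optimal plans are not unique. The limit equation provides each viscosity inequality for *some* optimal plan, whereas comparison needs both inequalities for the *same* plan.

Several neighbouring results are known. Gangbo and Tudorascu [GT1] homogenized actions of curves of measures. Ding, Ekren, Han and Zitridis [DEHZ] obtained homogenization rates for a finite-horizon continuum problem, with solutions defined through Lions' Hilbert space lift. Park [P1, P2] obtained rates for rearrangement-invariant equations in Hilbert space. Many-particle limits of control problems without oscillations are treated in [FLOS, CLOS]. Comparison principles for other notions of solution appear in [GT2, BL]. These results do not give Feng's joint limit or uniqueness for his notion of solution.

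### What is new

We prove the full theorem without the machinery listed above and without any result of [F].

1. **Uniqueness.** Doubling the coefficient of a quadratic test function, with its gradient fixed, moves its centre to a midpoint. There all optimal plans give the same value of the Hamiltonian (Lemma 4). This removes the obstacle just described.
2. **Convergence.** No PDE is used. One inequality is Fatou's lemma for the path of a random particle. The other is checked on finite families of polygonal paths. These families also identify the limit with $R_\alpha h$.

The proof gives slightly more than the original statement. Uniqueness needs only the test functions $bW_2^2(\cdot,\gamma)$. Existence and uniqueness do not need Feng's hypothesis that $h$ is $W_1$-upper semicontinuous.

The ingredients are classical. The geometry in Lemma 4 is that of interior points of geodesics [AGS, Lemma 7.2.1]. The lift to random variables is due to Lions, and our use of random paths is in the spirit of [FLOS, CLOS]. Lemma 3 is one-particle homogenization [LPV, E], which we reprove using Mañé's potential as in [CIPP]. The doubling argument follows [CL], with a convexity trick as in [I] and [F].

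### Tools

We write $X\sim\rho$ if $X$ has law $\rho$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of square-integrable random vectors. Besides basic real and convex analysis and the theorems of Prokhorov and Skorokhod, we use three standard facts.

**(T1) Couplings.** Every law on a Polish space can be realized on $(0,1)$. Two pairs $(X,Y)$ and $(X',Z)$ of Polish-valued random elements, with $X$ and $X'$ equal in law, can be *glued*, that is, realized on one space with $X=X'$. Optimal couplings exist. Between two $N$-point empirical measures, one of them is given by a permutation.

**(T2) Superposition** [AGS, Theorem 8.2.1]. Let $(\sigma_t)_{t\ge0}$ be a weakly continuous curve of probability measures with $\partial_t\sigma+\operatorname{div}(v\sigma)=0$ and $\int_0^T\!\int|v_t|^2d\sigma_t\,dt<\infty$ for all $T$. Then there is a random locally absolutely continuous path $Z$ with $Z_t\sim\sigma_t$ and $\dot Z_t=v_t(Z_t)$ a.e. (The cited statement is for bounded intervals; glue over unit intervals.)

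**(T3) The Borwein–Preiss principle** [BP, Theorem 2.6 with $p=2$]. Let $\Phi$ be continuous and bounded above on a Hilbert space, and let $\eta>0$. There are $x,\xi$ with $\Phi(x)\ge\sup\Phi-\eta$, $\|\xi\|\le\eta$, and
$$\Phi(x+\Delta)\le\Phi(x)+\langle\xi,\Delta\rangle+\|\Delta\|^2\quad\text{for all }\Delta .$$

## 2. The theorem

Let $\mathcal P_2=\mathcal P_2(\mathbb R^d)$ carry the distance $W=W_2$, and put $|\rho|=W(\rho,\delta_0)$. For a function $f$ on $\mathcal P_2$, we write $f(X)$ for $f(\operatorname{law}X)$.

Call a nondecreasing function $\beta$ *sublinear* if $\beta(r)=o(r)$ as $r\to\infty$. Let $\mathcal B$ be the class of continuous $f:\mathcal P_2\to\mathbb R$ that are bounded above and satisfy $f(\rho)\ge-\beta(|\rho|)$ for some sublinear $\beta$.

**Data.** The Hamiltonian $H(q,p)$ is continuous, $\mathbb Z^d$-periodic in $q$, convex in $p$, and satisfies
$$C^{-1}|p|^2-C\le H(q,p)\le C|p|^2+C.$$
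Its Legendre transform in $p$ is $L(q,v)$. The effective Hamiltonian and Lagrangian are
$$\bar H(P)=\inf_{\varphi\in C^\infty_{\rm per}}\max_q H(q,P+\nabla\varphi(q)),\qquad \bar L=\bar H^*. \tag{1}$$
The potential $U\ge0$ is Lipschitz with sublinear growth, and $V$ is bounded and Lipschitz. Hence
$$F(\rho)=\int U\,d\rho+\iint V(x-y)\,\rho(dx)\rho(dy)$$
is $W_1$-Lipschitz and $-F\in\mathcal B$. Fix $\alpha>0$ and positive numbers $\varepsilon_N\to0$.

**Value functions.** A locally absolutely continuous curve $\sigma$ in $\mathcal P_2$ has a *tangent velocity* $v_t$. It is the a.e. unique solution of $\partial_t\sigma+\operatorname{div}(v\sigma)=0$ with $v_t$ in the $L^2(\sigma_t)$-closure of $\nabla C_c^\infty$. It represents the derivative of $\sigma$, and its norm is the metric speed [AGS, Theorem 8.3.1 and Propositions 8.4.5–8.4.6]. Define
$$R_\alpha h(\rho)=\sup_{\sigma_0=\rho}\int_0^\infty e^{-t/\alpha}\Big(\frac{h(\sigma_t)}\alpha-F(\sigma_t)-\int\bar L(v_t)\,d\sigma_t\Big)dt .$$

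Let $\mathcal P^N$ be the set of measures $\frac1N\sum_{i=1}^N\delta_{x_i}$. For a continuous $h_N:\mathcal P^N\to\mathbb R$ and $\rho\in\mathcal P^N$, define
$$f_N(\rho)=\sup\int_0^\infty e^{-t/\alpha}\Big(\frac{h_N(\sigma_t)}\alpha-F(\sigma_t)-\frac1N\sum_{i=1}^N L\big(z^i_t/\varepsilon_N,\dot z^i_t\big)\Big)dt .$$
Here $\sigma_t=\frac1N\sum_i\delta_{z^i_t}$, and the supremum is over locally absolutely continuous paths $z^1,\dots,z^N$ with $\sigma_0=\rho$.

**The equation.** A *test function* has the form
$$\phi(\rho)=\psi\big(W^2(\rho,\gamma_1),W^2(\rho,\gamma_2),\dots\big),$$
where $(\gamma_k)$ is a finite or infinite bounded sequence in $\mathcal P_2$. The function $\psi$ is nondecreasing and differentiable on bounded nonnegative sequences, with summable partial derivatives:
$$\psi(r+s)=\psi(r)+\sum_k\partial_k\psi(r)s_k+o\big(\sup_k|s_k|\big). \tag{2}$$
A *slope* of $\phi$ at $\rho$ is a random vector
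$$P=\sum_k2\,\partial_k\psi(r)\,(X-Y_k),\qquad r_k=W^2(\rho,\gamma_k),$$
where each $(X,Y_k)$ is an optimal coupling of $\rho$ and $\gamma_k$. Feng's operators are
$$\mathbb H_0\phi(\rho)=\sup_P\mathbb E\bar H(P)-F(\rho),\qquad \mathbb H_1(-\phi)(\rho)=\inf_P\mathbb E\bar H(-P)-F(\rho),$$
with $P$ ranging over these slopes.

A function $f$ is a *subsolution* if $f-\alpha\mathbb H_0\phi\le h$ at every global maximum point of $f-\phi$, for every test function $\phi$. It is a *supersolution* if $f-\alpha\mathbb H_1(-\phi)\ge h$ at every global minimum point of $f+\phi$. This is the "point-wise strong" sense of [F].

> **Theorem.** Let $h\in\mathcal B$ be uniformly continuous on bounded sets.
>
> **(i)** $R_\alpha h$ belongs to $\mathcal B$ and is both a subsolution and a supersolution.
>
> **(ii)** If $f_1\in\mathcal B$ is a subsolution and $f_2\in\mathcal B$ is a supersolution, then $f_1\le f_2$. Hence $R_\alpha h$ is the only solution in $\mathcal B$.
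>
> **(iii)** Assume the following, where $\rho_N\in\mathcal P^N$ and $\rho\in\mathcal P_2$:
>
> - (A1) $-\beta(|\cdot|)\le h_N\le C$, with $C$ and a sublinear $\beta$ independent of $N$;
> - (A2) $h_N(\rho_N)\to h(\rho)$ whenever $W(\rho_N,\rho)\to0$;
> - (A3) $\limsup h_N(\rho_N)\le h(\rho)$ whenever $W_1(\rho_N,\rho)\to0$ and $\sup_N|\rho_N|<\infty$.
>
> Then $f_N(\rho_N)\to R_\alpha h(\rho)$ whenever $W(\rho_N,\rho)\to0$.

Conditions (A1)–(A3) are part of the definition of Feng's class $\mathcal C$. They also hold along subsequences, since missing terms can be filled in with empirical measures converging to $\rho$ in $W$. Section 8 compares the remaining conventions with those of [F].

## 3. Random paths

**Normalization.** By rescaling time and replacing $(H,F)$ with $(\alpha H,\alpha F)$, we may take $\alpha=1$. Write $Rh=R_1h$, $g=h-F$ and $g_N=h_N-F$. Statements involving $N$ assume (A1).

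The function $L$ is continuous. The function $\bar H$ is convex, because the maximum in (1) is jointly convex in $(P,\varphi)$. Evaluating at a critical point of $\varphi$, or taking $\varphi=0$, gives
$$\min_qH(q,P)\le\bar H(P)\le\max_qH(q,P).$$
Subtracting a constant from $H$, or from $h$ and all $h_N$, shifts all solutions and value functions by that constant. So we may assume that
$$\kappa|v|^2\le L(q,v),\ \bar L(v)\le K(1+|v|^2),\qquad \bar H(P)\le\frac{|P|^2}{4\kappa},\qquad -\beta(|\cdot|)\le g,\ g_N\le0, \tag{3}$$
with $\kappa,K>0$ and $\beta$ sublinear. The first pair of bounds holds for both $L$ and $\bar L$, and the last pair for both $g$ and $g_N$.

For a continuous path $z:[0,\infty)\to\mathbb R^d$, put
$$A_\varepsilon(z)=\int_0^\infty e^{-t}L(z_t/\varepsilon,\dot z_t)\,dt,\qquad A(z)=\int_0^\infty e^{-t}\bar L(\dot z_t)\,dt .$$
Both are $+\infty$ if $z$ is not locally absolutely continuous. By Cauchy–Schwarz,
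$$\kappa|z_t-z_s|^2\le(e^t-e^s)\min\{A(z),A_\varepsilon(z)\},\qquad s<t. \tag{4}$$

A *random path* is a random continuous path $Z$, on any probability space, with $\|Z_0\|<\infty$ and $\mathbb EA(Z)<\infty$. Define
$$J(Z)=\int_0^\infty e^{-t}g(Z_t)\,dt-\mathbb EA(Z),\qquad u(\rho)=\sup_{Z_0\sim\rho}J(Z).$$

**Lemma 1.** *Let $f$ be any of $u$, $Rh$, $f_N$. For $\rho,\gamma$ in its domain with $|\rho|,|\gamma|\le r$,*
$$-\beta(r)-K\le f(\rho)\le0,\qquad |f(\rho)-f(\gamma)|\le(\beta(r)+2K)\,W(\rho,\gamma).$$

*Proof.* The upper bound follows from (3), and staying at rest gives the lower bound.

Let $\delta=W(\rho,\gamma)>0$, and let $(X,Y)$ be an optimal coupling, given by a permutation if $f=f_N$. Follow $X+t(Y-X)/\delta$ for $0\le t\le\delta$, and then any competitor starting from $\gamma$. The first part stays in the ball of radius $r$ and has unit speed, both in $L^2$ and in $\mathcal P_2$. Therefore
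$$f(\rho)\ge-(\beta(r)+2K)\delta+e^{-\delta}f(\gamma)\ge-(\beta(r)+2K)\delta+f(\gamma).$$
Exchange $\rho$ and $\gamma$ to conclude. ∎

A *polygon* is a continuous, eventually constant path with finitely many affine pieces, all with velocities in $\mathbb Q^d$. A random path is *simple* if it takes finitely many values, all polygons.

**Lemma 2.** *For each $\rho$ there are simple $Z^n$ with $W(\operatorname{law}Z^n_0,\rho)\to0$ and $J(Z^n)\to u(\rho)$. Moreover, $u=Rh$.*

*Proof.* It suffices to approximate a given random path $Z$, realized on $(0,1)$. Choose step functions $X^n\to Z_0$ in $L^2(d\omega)$. Choose $v^n\to\dot Z$ in $L^2(d\omega\,e^{-t}dt)$, each $v^n$ a finite combination of indicators of bounded rectangles with coefficients in $\mathbb Q^d$. Then $Z^n_t=X^n+\int_0^tv^n_s\,ds$ is simple.

Since $\bar L$ is continuous with quadratic growth, $\mathbb EA(Z^n)\to\mathbb EA(Z)$. Also $Z^n_t\to Z_t$ in $L^2$ for each $t$, and $\|Z^n_t\|\le Ce^{t/2}$ by (4). Dominated convergence gives $J(Z^n)\to J(Z)$.

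Now let $Z$ be simple. At all but finitely many times, any two of its polygons that occupy the same point have the same velocity. So $\dot Z_t=v_t(Z_t)$ for a field $v_t$ on a finite set. Every field on a finite set is the restriction of the gradient of a $C_c^\infty$ function. Hence $v_t$ is the tangent velocity of $\operatorname{law}Z_t$, and $J(Z)\le Rh(Z_0)$. The first assertion and the continuity of $Rh$ give $u\le Rh$.

Conversely, (T2) turns any competitor for $Rh$ with finite payoff into a random path with the same payoff. So $Rh\le u$. ∎

## 4. One particle

**Lemma 3.**

*(a) If $\varepsilon_n\to0$ and $z^n\to z$ locally uniformly, then $\liminf A_{\varepsilon_n}(z^n)\ge A(z)$.*

*(b) If $z$ is a polygon and $\eta>0$, there are paths $z^\varepsilon$ converging uniformly to $z$ with $\limsup_{\varepsilon\to0}A_\varepsilon(z^\varepsilon)\le A(z)+\eta$.*

*Proof of (a).* We may assume that $A_{\varepsilon_n}(z^n)$ is bounded and convergent. Then $(z^n)$ is bounded in $H^1_{\rm loc}$, so $z\in H^1_{\rm loc}$. For all $P$ and $\varphi\in C^\infty_{\rm per}$,
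$$L(q,v)\ge(P+\nabla\varphi(q))\cdot v-\max_{q'}H(q',P+\nabla\varphi(q')). \tag{5}$$
The integral of $\nabla\varphi(z^n/\varepsilon_n)\cdot\dot z^n$ over any interval is at most $2\varepsilon_n\|\varphi\|_\infty$ in absolute value. Integrate (5), let $n\to\infty$, and then optimize over $\varphi$ and $P$. For every $t\ge0$ and $\tau>0$ this gives
$$\liminf_n\frac1\tau\int_t^{t+\tau}L(z^n_s/\varepsilon_n,\dot z^n_s)\,ds\ge\bar L\Big(\frac{z_{t+\tau}-z_t}\tau\Big).$$
Integrate against $e^{-t}dt$. By Fatou's lemma and Fubini's theorem,
$$e^\tau\lim_nA_{\varepsilon_n}(z^n)\ge\int_0^\infty e^{-t}\bar L\Big(\frac{z_{t+\tau}-z_t}\tau\Big)dt .$$
Let $\tau\to0$ and use Fatou's lemma again.

*Proof of (b).* A *loop* is an absolutely continuous $\zeta:[0,T]\to\mathbb R^d$ with $T$ a positive integer and $\zeta_0,\zeta_T\in\mathbb Z^d$. For $v\in\mathbb Q^d$, let $\ell(v)$ be the infimum of the mean action $\frac1T\int_0^TL(\zeta,\dot\zeta)$ over loops with $\zeta_T-\zeta_0=Tv$.

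Jensen's inequality and straight loops give $\kappa|v|^2\le\ell(v)\le K(1+|v|^2)$. Concatenating integer translates of two loops shows that $\ell$ is convex for rational weights. Being locally bounded, $\ell$ is therefore locally Lipschitz, and it extends to a convex function on $\mathbb R^d$.

*We claim that $\ell\le\bar L$.* By duality, it suffices to show that $\bar H(P)\le c:=\ell^*(P)$ for each $P$. Give a path the cost $\int(L(\zeta,\dot\zeta)-P\cdot\dot\zeta+c)\,dt$. By the choice of $c$, loops have nonnegative cost.

Let $w(q)$ be the infimum of the costs of paths, of any duration, from $\mathbb Z^d$ to $q$. Any such path can be completed to a loop at bounded cost, by a segment of length at most $\sqrt d$ and duration in $[1,2]$. So $w$ is finite, and it is periodic. Appending a segment to a path gives
$$w(q+tv)-w(q)\le\int_0^t\big(L(q+sv,v)-P\cdot v+c\big)ds\qquad(t>0,\ v\in\mathbb R^d).$$
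Hence $w$ is Lipschitz, and $H(q,P+\nabla w(q))\le c$ wherever $w$ is differentiable. By Jensen's inequality and the uniform continuity of $H$ on compact sets, the mollifications $w_\delta$ satisfy $\max_qH(q,P+\nabla w_\delta(q))\le c+o(1)$. This proves the claim.

Now consider a piece of $z$ that starts at time $a$ with velocity $v$. Choose a loop with $\zeta_0=0$, $\zeta_T=Tv$ and mean action at most $\bar L(v)+\eta$. Extend it by $\zeta_{s+T}=\zeta_s+Tv$, and on this piece put
$$z^\varepsilon_t=\varepsilon\lfloor z_a/\varepsilon\rfloor+\varepsilon\,\zeta_{(t-a)/\varepsilon},$$
with the integer part taken coordinatewise. Then $|z^\varepsilon-z|=O(\varepsilon)$ uniformly.

The running cost $L(z^\varepsilon/\varepsilon,\dot z^\varepsilon)$ is the periodic function $L(\zeta,\dot\zeta)$ evaluated at $(t-a)/\varepsilon$. So its integral against $e^{-t}$ over the piece converges to that of its mean. Finally, remove the $O(\varepsilon)$ jumps between pieces by linear interpolation over time intervals of length $\varepsilon$. This adds at most $O(\varepsilon)$ to the action. ∎

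## 5. Convergence: proof of (iii)

Let $W(\rho_N,\rho)\to0$. By Lemma 1, the numbers $f_N(\rho_N)$ are bounded.

**Upper bound.** Pass to a subsequence along which $f_N(\rho_N)$ tends to its upper limit. Choose $N$ paths that are $1/N$-optimal for $f_N(\rho_N)$, and let $Z^N$ be one of them, picked uniformly at random. Then
$$f_N(\rho_N)-\frac1N\le\int_0^\infty e^{-t}g_N(Z^N_t)\,dt-\mathbb EA_{\varepsilon_N}(Z^N). \tag{6}$$
Since $g_N\le0$, the sequence $\mathbb E\big[|Z^N_0|^2+A_{\varepsilon_N}(Z^N)\big]$ is bounded. By (4), Markov's inequality and the Arzelà–Ascoli theorem, the laws of $Z^N$ are tight in $C([0,\infty);\mathbb R^d)$. By Prokhorov and Skorokhod, we may assume that $Z^N\to Z$ locally uniformly, almost surely. Clearly $Z_0\sim\rho$.

Lemma 3(a) and Fatou's lemma give
$$\mathbb EA(Z)\le\liminf\mathbb EA_{\varepsilon_N}(Z^N)<\infty.$$
For each $t$, the sequence $Z^N_t$ is bounded in $L^2$ by (4), so it converges to $Z_t$ in $L^1$. By (A3) and the $W_1$-continuity of $F$, we get $\limsup g_N(Z^N_t)\le g(Z_t)$. Since $g_N\le0$, Fatou's lemma applies in (6) and yields
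$$\limsup f_N(\rho_N)\le J(Z)\le u(\rho).$$

**Lower bound.** Let $Z$ be simple, with values $z^1,\dots,z^m$ taken with probabilities $p_1,\dots,p_m$, and suppose $W(\operatorname{law}Z_0,\rho)\le1$. Fix $\eta>0$. Split the $N$ particles into $m$ groups of sizes $N_j$, with $N_j/N\to p_j$. Let group $j$ follow the path given by Lemma 3(b) for $z^j$ and $\varepsilon=\varepsilon_N$.

The resulting empirical measures $\sigma^N_t$ are supported in a fixed ball and converge in $W$ to $\operatorname{law}Z_t$. By (A2) and dominated convergence, $\liminf f_N(\sigma^N_0)\ge J(Z)-\eta$. Lemma 1 then gives
$$\liminf f_N(\rho_N)\ge J(Z)-\eta-C\,W(\operatorname{law}Z_0,\rho),$$
with $C$ independent of $Z$ and $\eta$. By Lemma 2, $\liminf f_N(\rho_N)\ge u(\rho)=Rh(\rho)$. ∎

## 6. Existence: proof of (i)

By Lemmas 1 and 2, $Rh=u\in\mathcal B$. Cutting and gluing random paths at time $t$ gives the dynamic programming identity
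$$u(\rho)=\sup_{Z_0\sim\rho}\Big\{\int_0^te^{-s}\big(g(Z_s)-\mathbb E\bar L(\dot Z_s)\big)ds+e^{-t}u(Z_t)\Big\}. \tag{7}$$

Let $P$ be any slope of a test function $\phi$ at $\rho$, built from $(X,Y_1,Y_2,\dots)$. For any square-integrable $\Delta$ defined jointly with these variables,
$$W^2(\operatorname{law}(X+\Delta),\gamma_k)\le\|X+\Delta-Y_k\|^2=W^2(\rho,\gamma_k)+2\langle X-Y_k,\Delta\rangle+\|\Delta\|^2 .$$
Since $\psi$ is nondecreasing and $(\gamma_k)$ is bounded, (2) gives
$$\phi(X+\Delta)\le\phi(\rho)+\langle P,\Delta\rangle+o(\|\Delta\|). \tag{8}$$
The bound on the remainder depends only on $\phi$, $\rho$ and $\|\Delta\|$.

**Supersolution.** Suppose that $\rho$ minimizes $u+\phi$. Let $v$ be the element of least norm in $\partial\bar H(-P)$. It is measurable, and $|v|\le C(1+|P|)$ because $\bar H$ is convex with quadratic growth. By (8),
$$u(X+tv)\ge u(\rho)-t\langle P,v\rangle-o(t).$$
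Use $Z_s=X+sv$ in (7), subtract $u(\rho)$, divide by $t$, and let $t\to0$. The result is
$$u(\rho)\ge g(\rho)+\mathbb E\big[-P\cdot v-\bar L(v)\big]=g(\rho)+\mathbb E\bar H(-P).$$

**Subsolution.** Suppose that $\rho$ maximizes $u-\phi$. For each small $t$, choose $Z$ that is $t^2$-optimal in (7), glued so that $Z_0=X$. Multiply by $e^t$. Since the integrand is nonpositive,
$$(e^t-1)u(\rho)-e^tt^2\le\int_0^t\big(g(Z_s)-\mathbb E\bar L(\dot Z_s)\big)ds+u(Z_t)-u(\rho). \tag{9}$$

Put $D=\sup_{s\le t}\|Z_s-X\|$. By Cauchy–Schwarz and (9),
$$\kappa D^2/t\le\int_0^t\mathbb E\bar L(\dot Z_s)\,ds\le u(Z_t)-u(\rho)+Ct .$$
As $u\le0$, this shows that $D$ is bounded. Lemma 1 then gives $\kappa D^2/t\le C(D+t)$, so $D=O(t)$.

Consequently $g(Z_s)=g(\rho)+o(1)$ uniformly for $s\le t$. Also, by (8),
$$u(Z_t)-u(\rho)\le\int_0^t\langle P,\dot Z_s\rangle\,ds+o(t).$$
Insert these in (9), use $P\cdot v-\bar L(v)\le\bar H(P)$, divide by $t$, and let $t\to0$. We obtain $u(\rho)\le g(\rho)+\mathbb E\bar H(P)$. ∎

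## 7. Uniqueness: proof of (ii)

Let $\mathcal E=L^2((0,1);\mathbb R^d)$. For $Y\in\mathcal E$ and $\rho\in\mathcal P_2$,
$$\inf\{\|X-Y\|:X\in\mathcal E,\ X\sim\rho\}=W(\rho,\operatorname{law}Y). \tag{10}$$
Indeed, if $Y$ is a step function, we can realize the conditional laws of an optimal plan on its intervals of constancy. The general case follows because both sides are $1$-Lipschitz in $Y$.

Call $P\in\mathcal E$ a *supergradient* of $f:\mathcal P_2\to\mathbb R$ at $X\in\mathcal E$ if, for some $b>0$,
$$f(X+\Delta)\le f(X)+\langle P,\Delta\rangle+b\|\Delta\|^2\quad\text{for all }\Delta\in\mathcal E. \tag{11}$$

**Lemma 4 (midpoint lemma).** *If (11) holds, there is a test function $\phi=2bW^2(\cdot,\gamma)$ such that $f-\phi$ has a global maximum at $\operatorname{law}X$, and every slope of $\phi$ there has the same law as $P$.*

*Proof.* Put $Y=X-P/(2b)$. Then (11) says that $X$ maximizes $f-b\|\cdot-Y\|^2$ on $\mathcal E$. By (10),
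$$f(\rho)-bW^2(\rho,\operatorname{law}Y)\le f(X)-b\|X-Y\|^2\quad\text{for all }\rho .$$
Taking $\rho=\operatorname{law}X$ shows that $(X,Y)$ is an optimal coupling. It follows that $\operatorname{law}X$ maximizes $f-bW^2(\cdot,\operatorname{law}Y)$.

Now (11) also holds with $2b$ in place of $b$. This replaces $Y$ by the midpoint $M=(X+Y)/2$. So $\operatorname{law}X$ maximizes $f-\phi$ for $\phi=2bW^2(\cdot,\operatorname{law}M)$, and $(X,M)$ is optimal.

A slope of $\phi$ has the form $4b(X'-M')$, where $(X',M')$ is an optimal coupling of $\operatorname{law}X$ and $\operatorname{law}M$. Glue on $Y'$ so that $(M',Y')$ has the law of $(M,Y)$. With $r=\|X-Y\|=W(\operatorname{law}X,\operatorname{law}Y)$, we have
$$\|X'-M'\|=\|M'-Y'\|=r/2,\qquad \|X'-Y'\|\ge r .$$
The parallelogram law forces $X'-M'=M'-Y'$. So the slope has the law of $4b(M-Y)=P$. ∎

Applying Lemma 4 to $f_1$ and to $-f_2$ gives
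$$\begin{aligned}f_1(X)&\le g(X)+\mathbb E\bar H(P)&&\text{if }P\text{ is a supergradient of }f_1\text{ at }X,\\ f_2(Y)&\ge g(Y)+\mathbb E\bar H(P')&&\text{if }-P'\text{ is a supergradient of }-f_2\text{ at }Y.\end{aligned} \tag{12}$$

Fix $\lambda\in(0,1)$ and define, on $\mathcal E\times\mathcal E$,
$$\Phi_n(X,Y)=f_1(X)-\lambda f_2(Y)-(1-\lambda)\kappa\|X\|^2-n\|X-Y\|^2 .$$
The first two terms together are at most $C(1+\|X\|+\|X-Y\|)$, so $\Phi_n$ is bounded above. Apply (T3) with $\eta=1/n$ to obtain a point $(X_n,Y_n)$ and a vector $(\xi_n,\xi_n')$ tending to $0$. Since
$$\Phi_n(X_n,Y_n)\ge\Phi_n(0,0)-1=f_1(\delta_0)-\lambda f_2(\delta_0)-1,$$
the same growth bound shows that $X_n$ is bounded and $\|X_n-Y_n\|\to0$.

Varying one variable at a time in (T3) shows that (12) applies at $X_n$ and $Y_n$, with
$$P=2n(X_n-Y_n)+2(1-\lambda)\kappa X_n+\xi_n,\qquad \lambda P'=2n(X_n-Y_n)-\xi'_n .$$
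Thus $P=\lambda P'+(1-\lambda)Q$, where $Q=2\kappa X_n+(\xi_n+\xi_n')/(1-\lambda)$. By the convexity of $\bar H$ and (3),
$$\mathbb E\bar H(P)-\lambda\mathbb E\bar H(P')\le(1-\lambda)\frac{\|Q\|^2}{4\kappa}=(1-\lambda)\kappa\|X_n\|^2+o(1).$$
Since $g\le0$ and $g$ is uniformly continuous on bounded sets,
$$g(X_n)-\lambda g(Y_n)\le\lambda\big(g(X_n)-g(Y_n)\big)=o(1).$$

By (12), these two estimates give $\Phi_n(X_n,Y_n)\le o(1)$. Hence, for every $X\in\mathcal E$,
$$f_1(X)-\lambda f_2(X)-(1-\lambda)\kappa\|X\|^2=\Phi_n(X,X)\le\Phi_n(X_n,Y_n)+\tfrac1n\le o(1).$$
Let $n\to\infty$ and then $\lambda\to1$ to get $f_1\le f_2$. This completes the proof of the theorem. ∎

## 8. Remarks on the conventions of [F]

**Test functions.** For $\psi$ of infinitely many variables, (2) spells out the differentiability used in [F] when the chain rule is applied to test functions. It is automatic for $C^1$ functions of finitely many variables. We use it only to verify that $R_\alpha h$ is a solution.

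Feng also asks that $\psi$ be nonnegative, $C^2$ and semiconcave, with all $\partial_k\psi>0$. Restricting the class in this way preserves (i). It also preserves (ii). To see this, let $\rho=\operatorname{law}X$ and replace the function in Lemma 4 by
$$2b\,\theta\big(W^2(\cdot,\gamma)\big)+\sum_{k\ge2}2^{-k}\big(2+\arctan W^2(\cdot,\rho)\big).$$
Here $\theta:\mathbb R\to(0,\infty)$ is smooth, $\theta'>0$, $\theta''$ is bounded, and $\theta(r)=1+r$ for $r\ge0$. This function satisfies all of Feng's conditions. The maximum is still attained at $\rho$, and the slopes there are unchanged.

**The effective Lagrangian.** Besides (1), [F] gives an equivalent definition. Let $\tilde L(v)$ be the infimum of $\int L\,d\mu$ over probability measures $\mu(dq,d\xi)$ with $\int\xi\,d\mu=v$ and $\int\nabla\varphi(q)\cdot\xi\,d\mu=0$ for all $\varphi\in C^\infty_{\rm per}$.

The equivalence also follows from Section 4. Integrating (5) gives $\bar L\le\tilde L$. Occupation measures of loops are admissible, so $\tilde L\le\ell\le\bar L$ on $\mathbb Q^d$. Both $\bar L$ and $\tilde L$ are finite and convex, so they agree everywhere.

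**The finite-dimensional equation.** Feng's statement recalls the classical fact that $f_N$ is the unique viscosity solution of its Bellman equation on $(\mathbb R^d)^N$. We did not use this fact. It follows from the arguments of Sections 6 and 7 in $(\mathbb R^d)^N$, with smooth test functions and without Lemma 4. When a solution is compared with $f_N$, the momenta $P,P'$ stay bounded by Lemma 1. The extra error from the dependence of $H$ on position therefore tends to zero.

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BL] C. Bertucci, P.-L. Lions, *An approximation of the squared Wasserstein distance and an application to Hamilton–Jacobi equations*, arXiv:2409.11793.

[BP] J. M. Borwein, D. Preiss, *A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions*, Trans. Amer. Math. Soc. 303 (1987), 517–527.

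[CIPP] G. Contreras, R. Iturriaga, G. P. Paternain, M. Paternain, *Lagrangian graphs, minimizing measures and Mañé's critical values*, Geom. Funct. Anal. 8 (1998), 788–809.

[CL] M. G. Crandall, P.-L. Lions, *Hamilton–Jacobi equations in infinite dimensions I*, J. Funct. Anal. 62 (1985), 379–396.

[CLOS] G. Cavagnari, S. Lisini, C. Orrieri, G. Savaré, *Lagrangian, Eulerian and Kantorovich formulations of multi-agent optimal control problems: equivalence and Gamma-convergence*, J. Differential Equations 322 (2022), 268–364.

[DEHZ] Z. Ding, I. Ekren, Y. Han, A. Zitridis, *Quantitative homogenization of convex Hamilton–Jacobi equations in the Wasserstein space*, arXiv:2606.22103.

[E] W. E, *A class of homogenization problems in the calculus of variations*, Comm. Pure Appl. Math. 44 (1991), 733–759.

[F] J. Feng, *On a Hamilton–Jacobi PDE theory for hydrodynamic limit of action minimizing collective dynamics*, arXiv preprint, December 2025.

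[FLOS] M. Fornasier, S. Lisini, C. Orrieri, G. Savaré, *Mean-field optimal control as Gamma-limit of finite agent controls*, European J. Appl. Math. 30 (2019), 1153–1186.

[GT1] W. Gangbo, A. Tudorascu, *Homogenization for a class of integral functionals in spaces of probability measures*, Adv. Math. 230 (2012), 1124–1173.

[GT2] W. Gangbo, A. Tudorascu, *On differentiability in the Wasserstein space and well-posedness for Hamilton–Jacobi equations*, J. Math. Pures Appl. 125 (2019), 119–174.

[I] H. Ishii, *A simple, direct proof of uniqueness for solutions of the Hamilton–Jacobi equations of eikonal type*, Proc. Amer. Math. Soc. 100 (1987), 247–251.

[LPV] P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, *Homogenization of Hamilton–Jacobi equations*, unpublished manuscript, 1987.

[P1] S. Park, *Periodic homogenization of Hamilton–Jacobi equations for infinite systems of indistinguishable particles*, arXiv:2605.22198.

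[P2] S. Park, *Optimal convergence rate for periodic homogenization of rearrangement-invariant convex Hamilton–Jacobi equations in infinite dimensions*, arXiv:2608.11449.
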